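# VALIDITY AND COVERAGE ACCURACY OF CONFIDENCE REGIONS FOR HIGH QUANTILES

Claude

*Autonomous unpublished manuscript*

We study the likelihood ratio and data tilting confidence regions of Peng and Qi for high quantiles of a heavy tailed distribution. Assuming only regular variation, we give necessary and sufficient conditions for their asymptotic validity, with no limit on the range of extrapolation and for every power divergence. Under the usual second order condition we obtain explicit coverage expansions, uniformly in the quantile level. The expansions determine which method is more accurate and which methods are Bartlett correctable.

**1. Introduction.** A high quantile of a heavy tailed distribution is usually estimated by fitting a Pareto tail to the $k$ largest of $n$ observations and extrapolating [16]. Peng and Qi [14] built confidence regions from this fit by normal approximation, by likelihood ratio and by data tilting in the sense of Hall and Yao [10]. For the last two methods they proved chi-squared limits. Their hypotheses are a second order condition, a negligible bias, and the restriction $\log(k/(np))=o(\sqrt k)$ on the tail probability $p$; for tilting they treated the Kullback–Leibler distance. They left open the coverage expansions of these two regions, which a theoretical comparison requires, and the question whether the tilting region is an interval.

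More is known for the tail index. Cheng and Peng [4] and Haeusler and Segers [7] derived coverage expansions for intervals based on the Hill estimator, and Haeusler and Teugels [8] studied its asymptotic normality under general conditions. Li and Qi [12] suggested the Bartlett factor $19/6$ for an empirical likelihood statistic and proved a first order limit. Liang and Nolde [13] proved such a limit for a bias-corrected statistic. For high quantiles, Bobbia, Dombry and Varron [2] obtained normal approximations by coupling under the second order condition, and recovered the fact that $\log(np)=o(\sqrt k)$ is needed for consistency. Sasaki and Wang [15] constructed intervals that allow for a worst case bias under that restriction. The higher order theory of divergence methods [1, 6, 11] concerns smooth functionals of a fixed distribution, and does not cover a random threshold with a misspecified tail. We know of no coverage expansion for the two likelihood-type regions of [14].

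Here we replace the sufficient conditions of [14] by necessary and sufficient ones, obtain confidence bands for the entire tail, and settle both open questions. The expansions require no smoothness of the distribution.

Section 2 describes the methods and states the results. Section 3 compares the methods and gives an example. The proofs are in the Appendix.

**2. Methodologies and main results.** Let $X_1,\dots,X_n$ be a random sample from $F$, with order statistics $X_{n,1}\le\dots\le X_{n,n}$. Only the upper tail matters, so we take $F(0)=0$. We always assume that, for some $\gamma>0$,

$$\lim_{t\to\infty}\frac{1-F(tx)}{1-F(t)}=x^{-\gamma},\qquad x>0,\tag{1}$$

and that

$$k=k(n)\to\infty,\qquad \tau:=k/n\to0.\tag{2}$$

Let $U$ be the left continuous inverse of $1/(1-F)$. The quantile of interest is $x_p=U(1/p)$. Some results use the second order condition of [14]: for some $\rho<0$ and some $A(t)\to0$ of constant sign,

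$$\lim_{t\to\infty}\frac{U(tx)/U(t)-x^{1/\gamma}}{A(t)}=x^{1/\gamma}\,\frac{x^\rho-1}{\rho},\qquad x>0.\tag{3}$$

Put $T=X_{n,n-k}$ and $Z_i=\log(X_{n,n-i+1}/T)$ for $i\le k$. A bar denotes an average over $i\le k$, so $\bar Z$ is the Hill estimator of $1/\gamma$. The amount of extrapolation is described by

$$\ell=\log\frac{k}{np},\qquad \sigma=\sqrt{1-\tau},\qquad d=\sqrt{\ell^2+\sigma^2},\qquad a=\frac\ell d,\qquad b=\frac\sigma d .$$

We write $\Phi$ and $\phi$ for the standard normal distribution function and density. For a level $\alpha\in(0,1)$, define $z$ by $2\Phi(z)-1=\alpha$.

*Likelihood ratio method.* A Pareto tail above $T$ with mass $\pi$ and index $1/\theta$ has censored likelihood proportional to

$$\mathcal L(\pi,\theta)=\pi^k(1-\pi)^{n-k}\theta^{-k}e^{-k\bar Z/\theta}.$$

Set

$$L_*(x)=2\log\mathcal L(\tau,\bar Z)-2\sup\{\log\mathcal L(\pi,\theta):\theta\log(\pi/p)=\log(x/T)\}.$$

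*Data tilting method.* Fix $\lambda\in\mathbb R$ and let

$$\varphi(w)=\frac{w^\lambda-1-\lambda(w-1)}{\lambda(\lambda-1)},$$

defined by continuity at $\lambda=0,1$. Let $L_\lambda(x)$ be the infimum of $2\sum_{i=1}^n\varphi(nq_i)$ over the probability vectors $q$ with $\sum_{i\le k}q_iZ_i>0$ and

$$\log\frac xT=\frac{\sum_{i\le k}q_iZ_i}{\sum_{i\le k}q_i}\,\log\frac{\sum_{i\le k}q_i}{p}.\tag{4}$$

Theorem 4 of [14] concerns $\lambda=1$, while $\lambda=0$ gives empirical likelihood.

Below, $L$ is any one of $L_*$ and $L_\lambda$, and $I_\alpha(p)=\{x:L(x)\le z^2\}$. A superscript $*$ or $\lambda$ identifies the method when necessary.

PROPOSITION 1. *For every sample with $\bar Z>0$, the region $I_\alpha(p)$ is an interval.*

The departure of $F$ from a Pareto tail is measured by

$$g_n(t)=\gamma\log\frac{U(e^tn/k)}{U(n/k)}-t\qquad(t>\log\tau),$$

with $g_n(t)=0$ for other $t$. Define

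$$m_n=\int_0^\infty g_n(t)e^{-t}\,dt,\qquad \beta_n(p)=\frac{\sqrt k}{d}\{\ell m_n-g_n(\ell)\},\qquad G_n(x)=\sqrt k\,g_n\Big(\frac{\sigma x}{\sqrt k}\Big).$$

Thus $\beta_n$ is the standardized bias, and $G_n$ describes $U$ on the scale on which the threshold fluctuates. Let $b_1=(1-\ell)/d$, let $N_1,N_2$ be independent standard normal variables, and put

$$\Pi_n(p)=P\big(|aN_1+bN_2+\beta_n(p)+b_1G_n(N_2)|\le z\big).\tag{5}$$

This number is the same for all the methods.

THEOREM 1. *Assume* (1) *and* (2).

(a) *For each $c<1$, $P(x_p\in I_\alpha(p))-\Pi_n(p)\to0$ uniformly in $0<p\le ck/n$.*

(b) *For any sequence $p_n\in(0,1)$, the condition*

$$\beta_n(p_n)\to0\quad\text{and}\quad G_n(x)\to0\ \text{ for every }x\in\mathbb R\tag{6}$$

*implies $L(x_{p_n})\xrightarrow{d}\chi^2(1)$. Conversely, if $np_n/k\to0$ and $P(x_{p_n}\in I_\alpha(p_n))\to\alpha$ for a single $\alpha$, then* (6) *holds.*

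(c) *Suppose* (3) *holds. Then $\sqrt kA(n/k)\to0$ implies* (6) *for every $p_n=O(k/n)$, and is equivalent to* (6) *when $np_n/k\to0$.*

THEOREM 2. *Assume* (1) *and* (2), *and fix $\alpha$. Then $P(x_p\in I_\alpha(p))\to\alpha$ uniformly in $0<p\le k/n$ if and only if*

$$\sqrt k\,\sup_{t\ge0}\frac{|g_n(t)|}{1+t}\to0\quad\text{and}\quad G_n(x)\to0\ \text{ for every }x\in\mathbb R.\tag{7}$$

*In that case*

$$P\big(x_p\in I_\alpha(p)\text{ for all }0<p\le k/n\big)\to\tfrac12\big(1-e^{-z^2/2}+\alpha^2\big).$$

*Under* (3), *condition* (7) *is equivalent to $\sqrt kA(n/k)\to0$.*

REMARK 1. By Potter's bounds, every $F$ satisfying (1) satisfies (7) if $k$ grows slowly enough. Replacing $z=1.645$ by $z\approx2.05$ turns the pointwise 90% intervals into a 90% band for the entire tail.

We turn to coverage accuracy. Under (3), put

$$\varepsilon=\gamma A(n/k),\qquad \nu=\frac1{1-\rho},\qquad h(t)=\frac{e^{\rho t}-1}{\rho},\qquad B=a\nu-bh(\ell),$$

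$$\kappa=2a^3+3a^2b+b^3,\qquad \kappa_1=a^3+3ab^2-b^3,\qquad \kappa_2=a(a^2-2ab-b^2).$$

The coefficients of $1/k$ will be

$$C_*=\tfrac12-4ab^3+\tfrac34a^2b^2(a+2b)^2-\tfrac13\kappa_1^2,$$

$$C_\lambda=C_*+2a^2+a^4+(\lambda C'+\lambda^2C'')z^2+\tfrac1{36}\lambda^2\kappa^2z^4,$$

where

$$C'=\frac{27a^4+8a^3b+18a^2b^2+24ab^3-5b^4}{12}-\frac{\kappa(4a^3-3a^2b+18ab^2-10b^3)}{18},$$

$$C''=\frac{-3a^4+8a^3b+6a^2b^2+b^4}{12}-\frac{5\kappa^2}{36}-\frac{\kappa_2^2}{4}.$$

With $D_0=bB(a^2-2ab+2b^2)+2\nu b(b-a)$, the coefficients of $\varepsilon$ will be

$$D_*=D_0+2a^2\nu(1-\nu),\qquad D_\lambda=D_0+\tfrac13\lambda\kappa Bz^2 .$$

We write $C$ and $D$ for the pair belonging to the method in use.

THEOREM 3. *Assume* (2), (3) *and $\sqrt kA(n/k)\to0$, and fix $c<1$. Uniformly in $0<p\le ck/n$ and in $\alpha$ in compact subsets of $(0,1)$,*

$$P(x_p\in I_\alpha(p))=\Pi_n(p)-z\phi(z)\Big(\frac Ck-D\varepsilon\Big)+O(k^{-3/2}+n^{-1})+o(|\varepsilon|).\tag{8}$$

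COROLLARY 1. *Under the same conditions and with the same uniformity,*

$$P(x_p\in I_\alpha(p))=\alpha-z\phi(z)\Big(\frac Ck-D\varepsilon+B^2k\varepsilon^2\Big)+o\Big(\frac1k+k\varepsilon^2+b\sqrt k|\varepsilon|\Big).$$

*Suppose also that $U$ is eventually continuously differentiable, with*

$$tU'(t)/U(t)-1/\gamma\sim A(t).\tag{9}$$

*Then the expansion holds with $D+2b(a-b)$ in place of $D$ and with remainder $o(1/k+k\varepsilon^2)$.*

REMARK 2. The coefficient $C$ contains no unknown parameter. Since $\partial\Pi_n/\partial z=2\phi(z)+O(\sqrt k|\varepsilon|+k^{-2})$, the critical value $z^2(1+C/k)$ removes the term $C/k$ from (8). As $\kappa>0$, this factor is independent of the level exactly for the likelihood ratio and for $\lambda=0$. These are therefore the Bartlett correctable methods, in agreement with Baggerly's result for means [1].

**3. Comparison of the methods and an example.**

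3.1. *Comparison.* Assume the conditions of Theorem 3 and let $np/k\to0$. Then $a\to1$, $b\to0$ and $B\to\nu$, and the coefficients have the following limits.

| Method | $C$ | $D$ |
|---|---|---|
| Likelihood ratio | $\frac16$ | $2\nu(1-\nu)$ |
| Tilting, $\lambda=0$ | $\frac{19}6$ | $0$ |
| Tilting, $\lambda=1$ | $\frac{19}6+\frac34z^2+\frac19z^4$ | $\frac23\nu z^2$ |
| Tilting, general $\lambda$ | $\frac{19}6+\frac{65\lambda-38\lambda^2}{36}z^2+\frac{\lambda^2}9z^4$ | $\frac23\lambda\nu z^2$ |

The term $\Pi_n$ cancels when two methods are compared. So, without assuming (9),

$$P(x_p\in I^1_\alpha)-P(x_p\in I^*_\alpha)=z\phi(z)\Big\{2\nu\Big(\frac{z^2}3-1+\nu\Big)\varepsilon-\frac1k\Big(3+\frac{3z^2}4+\frac{z^4}9\Big)\Big\}+o\Big(\frac1k+|\varepsilon|\Big).$$

Now assume (9), and take $\alpha=0.9$ and $\rho=-1$. If $k\varepsilon\to0$, the coverage error of $I^1_\alpha$ is about 36 times that of $I_\alpha^*$. Once $k\varepsilon$ exceeds about $14.5$, both intervals undercover and $I^1_\alpha$ is the more accurate. This agrees in direction with the simulations of [14], which used $A>0$ and favored tilting particularly for large $k$. When $A<0$, the likelihood ratio interval is the more accurate throughout.

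Under (9), Corollary 1 also gives, for every $\alpha$ and $\rho$,

$$\alpha-P(x_p\in I^1_\alpha)\sim\frac{z\phi(z)}k\Big\{\Big(\nu k\varepsilon-\frac{z^2}3\Big)^2+\frac{19}6+\frac{3z^2}4\Big\}.$$

The error thus has exact order $1/k+k\varepsilon^2$. If $|A(t)|\asymp t^\rho$, its best order is $n^{\rho/(1-\rho)}$, attained at $k\asymp n^{-\rho/(1-\rho)}$. For this $k$ and $p=1/n$, the normal approximation has error of order $(\log n)^{-2}$ by Theorem 2 of [14].

3.2. *An example.* Under (3) alone the error need not be $O(1/k+k\varepsilon^2)$, so $G_n$ cannot be omitted from (5). Define a continuous $F$ by

$$\log U(e^s)=s-e^{-s}-\sum_{i\ge1:\ i\log2\ge s}\frac{2^{-i}}i,\qquad s>0 .$$

The sum is $o(e^{-s})$, so (3) holds with $\gamma=1$, $\rho=-1$ and $A(t)=1/t$. Take $n=4^i$, $k=2^i$ and $p=1/n$. Then $1/k+k\varepsilon^2=2/k$, whereas for every method

$$P(x_p\in I_\alpha(p))-\alpha\sim\sqrt{2/\pi}\;z\phi(z)\,\frac{\log2}{\sqrt k(\log k)^2}.\tag{10}$$

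## APPENDIX: PROOFS

PROOF OF PROPOSITION 1. We adapt the connectedness argument for empirical likelihood regions [9]. For $u>z^2$, the probability vectors with $\sum_{i\le k}q_iZ_i>0$ and $2\sum\varphi(nq_i)<u$ form a convex set. Its image under the continuous map $q\mapsto x$ in (4) is $\{L_\lambda<u\}$, which is therefore an interval. Now intersect over $u>z^2$. The same argument applies to $L_*$, because $\log\mathcal L$ is concave in $(\pi,1/\theta)$. □

We next locate the endpoints. Put $Y_i=Z_i/\bar Z$, $\mu_j=\overline{(Y-1)^j}$, $\mu=(\mu_2,\mu_3,\mu_4)$, and

$$W(x)=\frac{\sqrt k}d\Big\{\frac{\log(x/T)}{\bar Z}-\ell\Big\},\qquad f(v,y)=ay+\frac b\sigma v(1+y).$$

The fitted tail with $\pi=\tau e^v$ and $\theta=\bar Z(1+y)$ has a quantile $x$ satisfying $W(x)=\sqrt kf(v,y)$. We treat $(\tau,a,b)$ as a parameter in the compact set $0\le\tau\le1/2$, $a^2+b^2=1$. This makes the estimates uniform in $p$. Throughout, $z$ lies in a compact subset of $(0,\infty)$.

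LEMMA 1. *Suppose $1/2\le\mu_2\le2$ and $\mu_6\le1000$. For large $k$, $I_\alpha(p)=\{x:W_-\le W(x)\le W_+\}$, where, uniformly in the sample and in $p$,*

$$W_\pm=w_\pm(\mu)+O(k^{-3/2}),\qquad w_\pm(\mu)=\pm c_1z+\frac{c_2z^2}{\sqrt k}\pm\frac{c_3z^3}k .$$

*The $c_j$ are smooth functions of $(\tau,a,b,\mu)$. For $L_\lambda$, $c_1=(b^2+a^2\mu_2)^{1/2}$. For $L_*$, $c_1=1$ and no $c_j$ depends on $\mu$.*

PROOF. The statistic $L_*(x)/(2k)$ is the infimum, subject to $\sqrt kf=W(x)$, of

$$H_*(v,y)=-v-\frac{1-\tau}\tau\log\frac{1-\tau e^v}{1-\tau}+\log(1+y)-\frac y{1+y}.$$

For tilting write $w_i=nq_i$, $e^v=\bar w$ and $1+y=\overline{wY}/\bar w$. If $\sum\varphi(w_i)=O(1)$, the $w_i$ are bounded, and hence $\sum(w_i-1)^2=O(1)$. By the Cauchy–Schwarz inequality, $|v|+|y|=O(k^{-1/2})$.

For fixed $(v,y)$ the last $n-k$ weights are optimally equal. The identity

$$\varphi(cu)=c^\lambda\varphi(u)+\varphi(c)+c\varphi'(c)(u-1)$$

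then shows that the minimum of $k^{-1}\sum\varphi(w_i)$ is

$$H_\lambda(v,y)=\varphi(e^v)+\frac{1-\tau}\tau\varphi\Big(\frac{1-\tau e^v}{1-\tau}\Big)+e^{\lambda v}K(y),$$

where $K(y)=\min\{\overline{\varphi(u)}:u_i\ge0,\ \bar u=1,\ \overline{u(Y-1)}=y\}$. Both functions $H$ extend smoothly to $\tau=0$. By compactness and Proposition 1, the region is a closed interval, and $W_\pm/\sqrt k$ are the extreme values of $f$ on $\{H\le z^2/(2k)\}$. This set lies within $O(k^{-1/2})$ of the origin.

Let $\varphi^*$ be the convex conjugate of $\varphi$, which is smooth near $0$, and put

$$\Omega(t_0,t_1)=\overline{\varphi^*(t_0+t_1(Y-1))}.$$

Since $\max|Y_i-1|=O(k^{1/6})$, the derivatives of $\Omega$ up to order five are bounded on $|t|\le k^{-1/4}$. At the origin its gradient is $(1,0)$ and its Hessian is $\mathrm{diag}(1,\mu_2)$. By the inverse function theorem, $\nabla\Omega(t)=(1,y)$ has a solution $t=O(|y|)$ when $|y|$ is at most a small multiple of $k^{-1/4}$. The weights $u_i=(\varphi^*)'(t_0+t_1(Y_i-1))$ are feasible, and they are optimal by convexity. Thus $K$ is the Legendre transform of $\Omega$ at $(1,y)$, and it has five bounded derivatives on this range. Its expansion is

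$$K(y)=\frac{y^2}{2\mu_2}+\frac{(\lambda-2)\mu_3}{6\mu_2^3}y^3+\frac{\lambda-2}{24\mu_2^4}\Big\{(\lambda-3)\mu_4-3(\lambda-2)\Big(\mu_4-\mu_2^2-\frac{\mu_3^2}{\mu_2}\Big)\Big\}y^4+O(|y|^5).\tag{11}$$

To obtain the coefficients, write $u-1$ as $y(Y-1)/\mu_2$ plus a vector orthogonal to $1$ and $Y$, expand $\varphi$ at $1$, and minimize over that vector.

Replacing $H$ by its quartic Taylor polynomial therefore costs $O(k^{-5/2})$, which is absorbed by changing $z$ by $O(k^{-3/2})$. In the coordinates $(v(1+y)/\sigma,y)$ the function $f$ is linear. In these coordinates the Hessian of $H$ at the origin is $\mathrm{diag}(1,1/\mu_2)$ for tilting and the identity for $H_*$. By the implicit function theorem, the local profile $\tilde H(s)=\min\{H:f=s\}$ of the polynomial is smooth in $s$ and in the parameters, and equals $s^2/(2c_1^2)+O(s^3)$. Its signed root $\mathrm{sgn}(s)(2\tilde H(s))^{1/2}$ has a smooth inverse $c_1t+c_2t^2+c_3t^3+O(t^4)$. Take $t=\pm z/\sqrt k$. □

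Represent $X_i$ as $U(e^{E_i^*})$ with $E_i^*$ standard exponential, and put $V=E^*_{n,n-k}-\log(n/k)$. By Rényi's representation, up to a permutation,

$$\gamma Z_i=E_i+g_n(V+E_i)-g_n(V),\tag{12}$$

where $E_1,\dots,E_k$ are independent standard exponentials, independent of $V$. The variable $\tau e^{-V}$ is Beta$(k+1,n-k)$. Put $\eta_2=\sqrt kV/\sigma$ and $\beta=\beta_n(p)$. Since $\gamma\log(x_p/T)=\ell+g_n(\ell)-V-g_n(V)$, we have the exact identity

$$-\gamma\bar Z\,W(x_p)=a\sqrt k(\bar E-1)+b\eta_2+\beta+b_1G_n(\eta_2)+a\sqrt k\{\overline{g_n(V+E)}-m_n\}.\tag{13}$$

We use two standard facts. Under (1), Potter's bounds [5, Proposition B.1.9] give

$$\omega_n:=\sup_{t\ge-1}|g_n(t)|/(2+t)\to0.$$

Under (3), Drees's inequality [5, Theorem B.2.18] gives, for every fixed $t_0$,

$$g_n=\varepsilon(h+\delta_n),\qquad \sup_{t\ge t_0}|\delta_n(t)|\to0.\tag{14}$$

Also, if a function $u$ satisfies $|u(t)|\le\omega(2+t)$ for $t\ge-1$, then the formula $\mathbb Eu(v+E_1)=e^v\int_v^\infty u(t)e^{-t}dt$ shows that

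$$\mathbb Eu(v+E_1)-\mathbb Eu(E_1)=O(\omega|v|),\qquad |v|\le1.\tag{15}$$

PROOF OF THEOREM 1. By (12) and $\omega_n\to0$, we have $\gamma\bar Z\to1$, $\mu_2\to1$ and $\mu_6\to265$ in probability. Given $V\in[-1,1]$, the last term of (13) has variance $O(\omega_n^2)$ and, by (15), mean $O(\omega_n\sqrt k|V|)$. It is therefore $o_p(1)$. By Lemma 1, with probability tending to one and simultaneously for all $p$, the event $x_p\in I_\alpha(p)$ is

$$-z+o_p(1)\le a\sqrt k(\bar E-1)+b\eta_2+\beta+b_1G_n(\eta_2)\le z+o_p(1),\tag{16}$$

with both $o_p(1)$ terms uniform in $p$. By Scheffé's theorem, $(\sqrt k(\bar E-1),\eta_2)$ converges to $(N_1,N_2)$ in total variation. The variable inside the absolute value in (5) has density at most $1/a$, and $a$ is bounded away from zero for $p\le ck/n$. This proves (a).

Put $\psi(t)=\Phi(z+t)-\Phi(-z+t)$. This function is even, decreases strictly in $|t|$, and has $\psi(0)=\alpha$. If $G_n\to0$ pointwise, then $G_n(\eta_2)=o_p(1)$, and (16) gives

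$$P(x_p\in I_\alpha(p))=\psi(\beta_n(p))+o(1)\quad\text{uniformly in }p\in(0,1).\tag{17}$$

This holds for every $z$, so (6) is sufficient.

For the converse, $a\to1$, $b\to0$ and $b_1\to-1$. By (a), $\mathbb E\psi(\beta+b_1G_n(N_2))\to\psi(0)$. Hence $G_n(N_2)+\beta/b_1\to0$ in probability. On any bounded interval, the functions

$$x\mapsto\sigma x+G_n(x)+\beta/b_1$$

are eventually nondecreasing, because $U$ is, and they converge in measure to the identity. They therefore converge at every point. Since $G_n(0)=0$, taking $x=0$ gives $\beta\to0$, and then $G_n\to0$ pointwise. This proves (b).

Finally, (14) gives, uniformly for $\ell$ bounded below,

$$\beta=\sqrt k\,\varepsilon\,(B+o(1)),\qquad \sup_{|x|\le2\log k}|G_n(x)|=o(\sqrt k|\varepsilon|).\tag{18}$$

Here $B$ is bounded, and $B\to\nu>0$ as $\ell\to\infty$. This proves (c). □

PROOF OF THEOREM 2. Condition (7) implies $\sup_{p\le k/n}|\beta_n(p)|\to0$, so (17) gives uniform convergence.

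Conversely, assume uniform convergence. Theorem 1(b) with $p_n=1/n$ gives $G_n\to0$, and then (17) gives $\sup_{p\le k/n}|\beta_n(p)|\to0$. For fixed $n$, regular variation gives $g_n(\ell)/\ell\to0$ as $\ell\to\infty$, so $\beta_n(p)\to\sqrt k\,m_n$ as $p\to0$. Thus $\sqrt k\,m_n\to0$. It follows that $\sup_{\ell\ge0}\sqrt k|g_n(\ell)|/d\to0$, which proves (7).

By (16), the simultaneous coverage tends to the probability that $|aN_1+bN_2|\le z$ for all unit vectors with $a,b\ge0$. The supremum over these vectors is $(N_1^2+N_2^2)^{1/2}$ if $N_1N_2>0$, and $\max(|N_1|,|N_2|)$ otherwise. The signs are independent of the absolute values, which gives the stated limit. The last assertion follows from (14). □

For Theorem 3 we first treat an exact Pareto tail. In that case $W(x_p)$ equals

$$W_0=\sqrt k\,f(-V,\ 1/\bar E-1),$$

and $Y_i$ equals $Y_i^0=E_i/\bar E$. The vector $Y^0/k$ is uniform on the simplex and independent of $(V,\bar E)$. Hence $W_0$ is independent of the endpoints.

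Let $\mu^0$ be the vector $\mu$ computed from $Y^0$, and from now on write $w_\pm=w_\pm(\mu^0)$. Let $\mathcal S$ be the event that $|\overline{u(Y^0)}-\mathbb Eu(E_1)|\le k^{-1/4}$ for each of the functions $u(t)=t^j$ $(j\le6)$, $e^{\rho t}$ and $te^{\rho t}$. By Rosenthal's inequality and the mean value theorem, these differences are $O(k^{-1/2})$ in every $L^q$. Thus $P(\mathcal S^c)=O(k^{-2})$.

LEMMA 2. *There is a smooth function $F_0$ such that, uniformly for bounded $w$,*

$$P(W_0\le w)=F_0(w)+O(k^{-3/2}),\qquad F_0^{(j)}(w)=\Phi^{(j)}(w)+O(k^{-1/2})\quad(j\le2).$$

*Moreover,*

$$\mathbb E[F_0(w_+)-F_0(w_-);\mathcal S]=\alpha-z\phi(z)C/k+O(k^{-3/2}+n^{-1}),\tag{19}$$

*and, uniformly on $\mathcal S$,*

$$F_0'(w_+)-F_0'(w_-)=\frac{z\phi(z)}{\sqrt k}\Big\{b(a^2-2ab+2b^2)-2a+\frac{\lambda\kappa z^2}3+o(1)\Big\}.\tag{20}$$

*For the likelihood ratio, the term containing $\lambda$ is omitted.*

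PROOF. The density of $(-V,1/\bar E-1)$ is proportional to

$$\frac{e^v}{(1-\tau e^v)(1+y)}\,e^{-kH_*(v,y)},$$

and its mass outside any fixed neighborhood of the origin is exponentially small. Let $r(s)=s+r_2s^2+\cdots$ be the signed root of the profile of $H_*$. Apply Laplace's method along the level curves of $f$ and then change variable to $r$. Apart from the exponentially small mass, $r(W_0/\sqrt k)$ has density proportional to

$$e^{-kr^2/2}\{Q(r)+k^{-1}Q_1(r)+O(k^{-2})\},$$

where $Q,Q_1$ are smooth in $(r,\tau,a,b)$ and $Q(0)=1$. We may therefore take

$$F_0(w)=\Psi\big(\sqrt k\,r(w/\sqrt k)\big),\qquad \Psi(x)=\Phi(x)-\phi(x)\Big\{\frac{Q'(0)}{\sqrt k}+\frac{Q''(0)x}{2k}\Big\}.$$

By Lemma 1, on $\mathcal S$,

$$\sqrt k\,r(w_\pm/\sqrt k)=\pm c_1z+e_2z^2k^{-1/2}\pm e_3z^3k^{-1}+O(k^{-3/2}),$$

with $e_2,e_3$ smooth in $(\tau,a,b,\mu^0)$. For the likelihood ratio, $e_2=e_3=0$. Write $M=Q'(0)$. In the difference of the two values of $\Psi$, the terms of order $k^{-1/2}$ cancel for every $\tau$ and $\mu^0$. We obtain

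$$\begin{aligned}F_0(w_+)-F_0(w_-)={}&2\Phi(c_1z)-1-\frac{z\phi(z)}k\{Q''(0)-2(e_3+Me_2)z^2+e_2^2z^4\}\\&+O\big(k^{-3/2}+n^{-1}+k^{-1}|\mu^0-(1,2,9)|\big),\end{aligned}\tag{21}$$

$$F_0'(w_+)-F_0'(w_-)=2z\phi(z)k^{-1/2}\{M+2r_2-e_2z^2+o(1)\}.\tag{22}$$

In both formulas the coefficients in braces are evaluated at $\tau=0$ and $\mu^0=(1,2,9)$; the remainders allow for this.

The Dirichlet moment formula gives $\mathbb E\mu_2^0=(k-1)/(k+1)$ and $\operatorname{Var}\mu_2^0=4/k+O(k^{-2})$. For tilting, $c_1^2=1+a^2(\mu_2^0-1)$, so

$$\mathbb E[2\Phi(c_1z)-1;\mathcal S]=\alpha-\frac{z\phi(z)}k(2a^2+a^4+a^4z^2)+O(k^{-3/2}).\tag{23}$$

It remains to compute the coefficients at $\tau=0$. By continuity we may assume $b>0$, so that $\ell=a/b$. With $t=-\log(1+y)$, the density is proportional to $e^ve^{-kH_*}\,dv\,dt$, where

$$H_*=(e^v-1-v)+(e^t-1-t).$$

The level curves of $f$ are $(\ell+v)e^{-t}=\xi$. The minimizer on such a curve satisfies $e^t=1-(e^v-1)(\ell+v)$. At that point the second derivative of $H_*$ in $t$ along the curve is $1+e^v(\ell+v)^2$, while $\partial v/\partial\xi=e^t$ and $r\,dr/d\xi=(e^v-1)e^t$. Consequently

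$$Q=\frac{re^v}{(e^v-1)\{1+e^v(\ell+v)^2\}^{1/2}}.$$

Parametrize the minimizers by $e^v=1+bu$. Then $e^t=1-au-b^2u^2+\frac12b^3u^3+O(u^4)$, and

$$v=bu-\tfrac12b^2u^2+O(u^3),\qquad y=au+u^2+O(u^3),$$

$$r^2=u^2\{1+\tfrac23\kappa_1u+(\tfrac12+b^2-ab^3)u^2+O(u^3)\},$$

$$Q=(1+bu)\frac ru\{1+ab(a+2b)u+b^3(a+b)u^2+O(u^3)\}^{-1/2}.$$

Substituting $u=r-\kappa_1r^2/3+O(r^3)$ in $Q$ and in $f$ gives

$$M=\frac{2a^3+3a^2b+4b^3}6,\qquad Q''(0)=C_*,\qquad r_2=\frac{b^3}6-ab^2-\frac{2a^3}3.\tag{24}$$

Next, (11) shows that, up to terms of degree five,

$$H_\lambda-H_*=\lambda\Big(\frac{v^3}6+\frac{vy^2}2+\frac{y^3}3\Big)+S(v,y),$$

$$S(v,y)=\frac{\lambda+\lambda^2}{24}v^4+\frac{\lambda^2}4v^2y^2+\frac{\lambda^2-2\lambda}3vy^3+\frac{\lambda-\lambda^2-4}8y^4 .$$

At the minimizer of $H_*$ on a level curve, the arc length derivative of this difference is $\pm\lambda\kappa_2r^2/2+O(r^3)$. The second derivative of $H_\lambda$ along the curve is $1+O(r)$. Minimizing again thus lowers the value by $\lambda^2\kappa_2^2r^4/8+O(r^5)$. Hence the profile of $H_\lambda$ is

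$$\frac{r^2}2+\frac{\lambda\kappa}6r^3+t_4r^4+O(r^5),\qquad t_4=S(b,a)+\lambda\Big(a^2+ab-\frac{b^2}4-\frac{\kappa\kappa_1}6\Big)-\frac{\lambda^2\kappa_2^2}8 .$$

Inverting its signed root gives $e_2=-\lambda\kappa/6$ and $e_3=\frac52e_2^2-t_4$. Using $a^2+b^2=1$, we find

$$a^4-2e_3-2Me_2=\lambda C'+\lambda^2C'',\qquad 2(M+2r_2+a)=b(a^2-2ab+2b^2).$$

Now (19) and (20) follow from (21)–(24). □

PROOF OF THEOREM 3. Here $a$ is bounded away from zero and $\varepsilon=o(k^{-1/2})$. Call a term *negligible* if it is $O(k^{-3/2}+n^{-1})+o(|\varepsilon|)$. All $o$ and $O$ bounds below are deterministic and uniform.

Split $E_1,\dots,E_k$ into two blocks whose sizes differ by at most one, with means $\bar E_{(1)}$ and $\bar E_{(2)}$. Let

$$\mathcal G=\mathcal S\cap\{\max(|V|,|\bar E_{(1)}-1|,|\bar E_{(2)}-1|)\le k^{-1/2}\log k\}.$$

Then $P(\mathcal G^c)=O(k^{-2})$. Define $\eta=(\eta_1,\eta_2)$ by $W_0=-a\eta_1-b\eta_2$. Explicitly,

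$$\eta_1=\sqrt k\,(1-1/\bar E)\{1-bV/(a\sigma)\},$$

which is $\sqrt k(\bar E-1)+O(k^{-1/2}\log^2k)$ on $\mathcal G$. The vector $\eta$ is independent of $Y^0$. Expanding the gamma and beta densities shows that its density is

$$\phi(x_1)\phi(x_2)+O(k^{-1/2}e^{-|x|^2/4}),\qquad |x|\le\log k,\tag{25}$$

and that $P(|\eta|>\log k)=O(k^{-2})$.

*Step 1: linearization.* Put $\zeta=\sqrt k\{\overline{h(Y^0)}-\nu\}$. Then $\mathbb E|\zeta|=O(1)$, and $\zeta=O(k^{1/4})$ on $\mathcal S$. For $j=1,2$, put

$$\Delta_j=k^{-1/2}\sum_{i\in\text{block }j}\big\{\delta_n(V+E_i)-\mathbb E(\delta_n(V+E_i)\mid V)\big\}.$$

By (14), $\mathbb E[\Delta_j^2;|V|\le1]\to0$.

We have $\mathbb Eh(E_1)=\mathbb Eh'(E_1)=\nu$ and $\mathbb E[E_1h'(E_1)]=\operatorname{Cov}(E_1,h(E_1))=\nu^2$. Expand $h(V+\bar EY_i^0)$ about $Y_i^0$, and apply (15) to $\delta_n$. On $\mathcal G$ this gives

$$\sqrt k\{\overline{g_n(V+E)}-m_n\}=\varepsilon(\zeta+\nu^2\eta_1+\nu\eta_2+\Delta_1+\Delta_2)+o(|\varepsilon|)(1+|\eta|).$$

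From (12) and (14) we also have, on $\mathcal G$,

$$\gamma\bar Z=\bar E\{1+\varepsilon\nu+o(|\varepsilon|)\},\qquad Y_i=Y_i^0+\varepsilon\{h(Y_i^0)-\nu Y_i^0\}+o(|\varepsilon|)(1+Y_i^0).$$

Insert these in (13) and use (18). With $\Lambda=(B+a\nu(1-\nu),\ \nu(b-a))$, we get

$$\begin{aligned}W(x_p)={}&W_0-\beta-b_1G_n(\eta_2)+\varepsilon\Lambda\cdot\eta-a\varepsilon\zeta\\&+O(|\varepsilon|)(|\Delta_1|+|\Delta_2|)+o(|\varepsilon|)(1+|\eta|).\end{aligned}$$

Furthermore, $\mu=\mu^0+O(|\varepsilon|)$ and $\mu_2=\mu_2^0-2\varepsilon\nu(1-\nu)+o(|\varepsilon|)$. Lemma 1 applies on $\mathcal G$ and gives

$$W_\pm=w_\pm\mp\varepsilon\chi z+o(|\varepsilon|)+O(k^{-3/2}),$$

where $\chi=a^2\nu(1-\nu)$ for tilting and $\chi=0$ for the likelihood ratio. Define

$$u_\pm=w_\pm\mp\varepsilon\chi z+a\varepsilon\zeta,\qquad \Theta_\pm=W_0-\beta-b_1G_n(\eta_2)+\varepsilon\Lambda\cdot\eta-u_\pm .$$

On $\mathcal G$ we then have $|W(x_p)-W_\pm-\Theta_\pm|\le R_1+R_2$, with nonnegative variables of the form

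$$R_j=\big\{O(|\varepsilon|)|\Delta_j|+o(|\varepsilon|)(1+|\eta_2|+\sqrt k|\bar E_{(j)}-1|)+O(k^{-3/2})\big\}\mathbf 1(|V|\le1).$$

Each $R_j$ depends only on $V$ and block $j$, and $\mathbb ER_j$ is negligible.

*Step 2: removing the remainder.* We claim that

$$P(|\Theta_\pm|\le2R_j,\ \mathcal G)=O(\mathbb ER_j).\tag{26}$$

This is a randomized concentration inequality in the spirit of Chen and Shao [3]. We prove it directly, since an additive error of order $k^{-1/2}$ would be too large here.

Take $j=1$. Condition on $V$, on block 1, and on the ratios $E_i/\bar E_{(2)}$ in block 2. This fixes $R_1$ and $G_n(\eta_2)$. The remaining variable $t=\bar E_{(2)}$ keeps its gamma density, which is $O(\sqrt k)$.

Suppose $\mathcal G$ occurs for some $t$. On the whole interval $|t-1|\le k^{-1/2}\log k$ we have $dY_i^0/dt=O(Y_i^0)$. So on that interval $\mu^0$ stays near $(1,2,9)$ and $dw_\pm/dt=O(1)$. The derivatives of $\zeta$ and $\eta_1$ are $O(\sqrt k)$, and $dW_0/dt=-\frac12\sqrt k(a+o(1))$. Hence $d\Theta_\pm/dt\le-a\sqrt k/3$ throughout the interval.

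The values of $t$ in the interval with $|\Theta_\pm|\le2R_1$ therefore have measure $O(R_1/\sqrt k)$. This proves (26) for $j=1$, and the case $j=2$ is symmetric.

Since $u_\pm$ are functions of $Y^0$, it follows that, up to a negligible term,

$$P(x_p\in I_\alpha(p))=\mathbb E[J(u_+)-J(u_-);\mathcal S],\tag{27}$$

where $J(w)=P(W_0-\beta-b_1G_n(\eta_2)+\varepsilon\Lambda\cdot\eta\le w)$.

*Step 3: evaluating $J$.* Let $w$ be bounded. By (18), within the disc $|\eta|\le\log k$, the event defining $J(w)$ differs from $\{W_0\le w+\beta\}$ only in a strip of width $o(\sqrt k|\varepsilon|)$. By (25), the difference of their probabilities may be computed with $(N_1,N_2)$ in place of $\eta$, at a cost of $o(|\varepsilon|)+O(k^{-2})$.

The Gaussian probability of the first event is

$$\mathbb E\,\Phi\Big(\frac{w+\beta+b_1G_n(N_2)+(b-\varepsilon\Lambda_2)N_2}{a-\varepsilon\Lambda_1}\Big)=\Gamma(w)+\varepsilon sw\phi(w)+o(|\varepsilon|),$$

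where

$$s=a\Lambda_1+b\Lambda_2,\qquad \Gamma(w)=\mathbb E\,\Phi\Big(\frac{w+\beta+b_1G_n(N_2)+bN_2}a\Big).$$

To see this, differentiate with respect to the displayed $\varepsilon$. By (18), the derivative changes by $o(1)$ when $\beta$ and $G_n$ are set to zero. In that case the expectation is $\Phi(w/|(a,b)-\varepsilon\Lambda|)$, whose derivative at $\varepsilon=0$ is $sw\phi(w)$.

Thus, up to a negligible term,

$$J(w)=F_0(w+\beta)+\{\Gamma(w)-\Phi(w+\beta)\}+\varepsilon sw\phi(w).\tag{28}$$

*Step 4: averaging.* By (18), the term in braces in (28) has derivative $o(\sqrt k|\varepsilon|)+O(k^{-2})$. Also $\mathbb E[|u_\pm\mp z|;\mathcal S]=O(k^{-1/2})$. We may therefore replace $u_\pm$ by $\pm z$ in the last two terms of (28). Since $\Gamma(z)-\Gamma(-z)=\Pi_n(p)$, these terms contribute

$$\Pi_n(p)-\psi(\beta)+2\varepsilon sz\phi(z)$$

to (27).

In the first term of (28), $F_0'=\phi(z)+o(1)$ at all the relevant arguments. The shift $a\varepsilon\zeta$ is common to both endpoints, so it cancels up to $o(|\varepsilon|)|\zeta|$. The shifts $\mp\varepsilon\chi z$ contribute $-2\varepsilon\chi z\phi(z)+o(|\varepsilon|)$. Finally, Taylor's formula in $\beta$ gives

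$$\begin{aligned}F_0(w_++\beta)-F_0(w_-+\beta)-\psi(\beta)={}&F_0(w_+)-F_0(w_-)-\alpha+\beta\{F_0'(w_+)-F_0'(w_-)\}\\&+\beta^2\,O(k^{-1/2}+|w_+-z|+|w_-+z|).\end{aligned}$$

On $\mathcal S$ the last term has expectation $O(\sqrt k\varepsilon^2)=o(|\varepsilon|)$. By Lemma 2 and (18), the coverage probability is, up to a negligible term,

$$\Pi_n(p)-z\phi(z)\frac Ck+\varepsilon z\phi(z)\Big[2s-2\chi+B\Big\{b(a^2-2ab+2b^2)-2a+\frac{\lambda\kappa z^2}3\Big\}\Big],$$

with the $\lambda$ term omitted for the likelihood ratio. Since $s=aB+a^2\nu(1-\nu)+\nu b(b-a)$, the square bracket equals $D$. □

PROOF OF COROLLARY 1 AND OF (10). Put

$$\Upsilon(t,x)=\Phi\Big(\frac{z+bx+t}a\Big)-\Phi\Big(\frac{-z+bx+t}a\Big).$$

Then $\Pi_n=\mathbb E\Upsilon(\beta+b_1G_n(N_2),N_2)$ and $\mathbb E\Upsilon(t,N_2)=\psi(t)$. The function $\Upsilon_1(x)=\partial_t\Upsilon(0,x)$ is odd and is $O(b|x|)$. A second order expansion in $t$, together with (18) and $\psi''(0)=-2z\phi(z)$, gives

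$$\Pi_n=\alpha-z\phi(z)B^2k\varepsilon^2+b_1\mathbb E[G_n(N_2)\Upsilon_1(N_2);|N_2|\le\log k]+o(k\varepsilon^2)+O(k^{-2}).\tag{29}$$

The expectation is $o(b\sqrt k|\varepsilon|)$. As $2|\varepsilon|\le1/k+k\varepsilon^2$, the first assertion follows from (8).

Under (9), $G_n(x)=\varepsilon x(1+o(1))$ uniformly for $|x|\le\log k$. Integration by parts gives $\mathbb E[N_2\Upsilon_1(N_2)]=-2bz\phi(z)$, and $b_1=b-a+o(1)$. The third term of (29) is then $2b(a-b)\varepsilon z\phi(z)+o(|\varepsilon|)$, which proves the second assertion.

In the example,

$$G_n(x)=\frac{\mathbf 1(x>0)}{i\sqrt k}+O\Big(\frac{|x|}k\Big),\qquad |x|\le\log k.$$

Moreover $b_1\to-1$, $b\sim1/\log k$ and $\Upsilon_1(x)/b\to-2xz\phi(z)$. By dominated convergence, the third term of (29) is asymptotic to $\sqrt{2/\pi}\,z\phi(z)b/(i\sqrt k)$. All other contributions to the coverage error in (8) and (29) are $O(1/k)$. Since $i=\log k/\log2$, this is (10). □

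## REFERENCES

[1] Baggerly, K. A. (1998). Empirical likelihood as a goodness-of-fit measure. *Biometrika* **85** 535–547.

[2] Bobbia, B., Dombry, C. and Varron, D. (2019). The coupling method in extreme value theory. arXiv:1912.03155.

[3] Chen, L. H. Y. and Shao, Q.-M. (2007). Normal approximation for nonlinear statistics using a concentration inequality approach. *Bernoulli* **13** 581–599.

[4] Cheng, S. and Peng, L. (2001). Confidence intervals for the tail index. *Bernoulli* **7** 751–760.

[5] de Haan, L. and Ferreira, A. (2006). *Extreme Value Theory: An Introduction.* Springer, New York.

[6] DiCiccio, T., Hall, P. and Romano, J. (1991). Empirical likelihood is Bartlett-correctable. *Ann. Statist.* **19** 1053–1061.

[7] Haeusler, E. and Segers, J. (2007). Assessing confidence intervals for the tail index by Edgeworth expansions for the Hill estimator. *Bernoulli* **13** 175–194.

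[8] Haeusler, E. and Teugels, J. L. (1985). On asymptotic normality of Hill's estimator for the exponent of regular variation. *Ann. Statist.* **13** 743–756.

[9] Hall, P. and La Scala, B. (1990). Methodology and algorithms of empirical likelihood. *Internat. Statist. Rev.* **58** 109–127.

[10] Hall, P. and Yao, Q. (2003). Data tilting for time series. *J. R. Stat. Soc. Ser. B* **65** 425–442.

[11] He, S. and Lam, H. (2021). Higher-order expansion and Bartlett correctability of distributionally robust optimization. arXiv:2108.05908.

[12] Li, Y. and Qi, Y. (2019). Adjusted empirical likelihood method for the tail index of a heavy-tailed distribution. *Statist. Probab. Lett.* **152**. arXiv:1904.08420.

[13] Liang, H. and Nolde, N. (2026). Bias-corrected empirical likelihood-based inference for the tail index under heavy-tailed models. arXiv:2606.14085.

[14] Peng, L. and Qi, Y. (2006). Confidence regions for high quantiles of a heavy tailed distribution. *Ann. Statist.* **34** 1964–1986.

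[15] Sasaki, Y. and Wang, Y. (2022). On uniform confidence intervals for the tail index and the extreme quantile. arXiv:2210.05074.

[16] Weissman, I. (1978). Estimation of parameters and large quantiles based on the $k$ largest observations. *J. Amer. Statist. Assoc.* **73** 812–815.
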